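\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Finding a Largest-Area Triangle in a Simple Polygon\\ in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a triangle of largest area inside a simple polygon with $n$ vertices can be found in $O(n^{2.581})$ expected time. The best previous bound, from 1990, is $O(n^4)$. We also show that the problem is 3SUM-hard for polygons that are both $x$-monotone and star-shaped. Thus, the near-linear bound known for terrains extends to these polygons only if 3SUM can be solved in near-linear time.
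\end{abstract}

\section{Introduction}
In an \emph{inclusion problem} we are given a polygon, and we want to place inside it the largest possible member of some family of shapes. For convex containers many such problems are well understood; for instance, a largest-area triangle can be found in linear time~\cite{CM92,Kallus}. Less is known when the container is an arbitrary simple polygon with $n$ vertices. Chang and Yap~\cite{CY86} find a largest convex subset in $O(n^7)$ time, and Agarwal and Sharir~\cite{AS96} find a longest segment in $O(n^{3/2+\eps})$ expected time. For the largest-area triangle, Melissaratos and Souvaine~\cite{MS92} gave an $O(n^4)$-time algorithm in 1990. To our knowledge this bound has not been improved; see the accounts in~\cite{Keikha,LEA}.

Faster algorithms exist for \emph{terrains}, the $x$-monotone polygons that are bounded from below by a single edge. Das, Das and Mukherjee~\cite{DDM21} solved this case in $O(n^2)$ time. Cabello, Das, Das and Mukherjee~\cite{CDDM} reduced the time to $O(n\log n)$ and asked which other classes of polygons admit a near-linear algorithm.

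In this work we return to arbitrary simple polygons. We give a randomized algorithm that always finds a largest-area triangle and whose expected running time is $O(n^{80/31+\eps})$ for any fixed $\eps>0$, and thus $O(n^{2.581})$. We also identify an obstacle to the question of Cabello et al.: if the base of a terrain may bend by an arbitrarily small angle, then the problem is already as hard as 3SUM.

Shortest paths were used to describe candidate triangles in~\cite{CDDM,DDM21,MS92}, and we do the same. Splitting the polygon along diagonals and then searching among pairs of objects follows the work on longest segments and visibility graphs~\cite{AAAS94,AS96,CS90}. Our contribution is to bring the triangle problem into such a form, although each side of the triangle may be constrained by a long chain of vertices. We first dispose of $O(n\log n)$ special lines. Every remaining candidate is described by a pair of objects of constant size. We then show that these pairs can be tested with predicates that read only a few parameters of each object, and we search among them using polynomial partitions~\cite{MP15}.

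Our two bounds do not match. Moreover, 3SUM-hardness no longer suggests a quadratic lower bound, because Alman and Vassilevska Williams~\cite{AV26} recently solved 3SUM in truly subquadratic time. The exponents known for 3SUM are still above $1.9$, however~\cite{3SUM26}, so a near-linear algorithm for monotone or star-shaped polygons would have a drastic consequence.

\section{Preliminaries}
Let $P$ be a closed simple polygon with $n$ vertices and boundary $\partial P$. We do not assume general position. The word \emph{vertex} always refers to $P$, while triangles have \emph{corners} and \emph{sides}. A point $p$ \emph{sees} $q$ if $pq\subseteq P$. Because $P$ is simple, it contains a triangle whenever it contains its three sides. We write $[p,q,r]$ for the orientation determinant of three points, and $\tO$ hides factors polylogarithmic in $n$.

A \emph{link} is a segment in $P$ that joins two vertices and contains no other vertex. Let $\pi(p,q)$ be the unique shortest path in $P$ from $p$ to $q$. We subdivide it at every vertex that it contains, so all its edges, except possibly the first and the last, are links. A \emph{chord} is a maximal segment in $P$. After $\tO(n^2)$ preprocessing, ray shooting~\cite{GHLST} gives the chord containing a given segment in $O(\log n)$ time.

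We use the real RAM, with the usual assumption that roots of polynomials of constant degree can be computed exactly in constant time. All semialgebraic sets that we manipulate are described by $O(1)$ polynomials of constant degree, so first-order questions about them take constant time~\cite{BPR06}. A point or a line is encoded semialgebraically by two real \emph{parameters}, and a direction by one. We will often use that a semialgebraic statement about a real number $\delta$ has the same truth value for all sufficiently small $\delta>0$, and that this value depends semialgebraically on the other parameters of the statement.

\section{Previous geometric tools}
Here we collect the known results that we need. The first two lemmas describe funnels of shortest paths.

\begin{lemma}[Funnels and shortest path maps~\cite{GHLST,LP84}]
\label{lem:funnel}
Let $\sigma=\sigma_1\sigma_2\subseteq P$ be a segment, possibly a single point. Let $p\in P$ and $q\in\sigma$.
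\begin{itemize}
\item[(a)] If no vertex lies strictly between $\sigma_1$ and $\sigma_2$, then each vertex on $\pi(p,q)$ lies on $\pi(p,\sigma_1)$ or on $\pi(p,\sigma_2)$.
\item[(b)] For $p\notin\sigma$, let $v_i$ be the first point after $p$ on $\pi(p,\sigma_i)$ that is a vertex or an endpoint of $\sigma$. If $v_1=v_2$, then $\pi(p,q)$ leaves $p$ towards $v_1$. Otherwise, the rays from $p$ through $v_1$ and $v_2$ meet $\sigma$ at distinct points $z_1$ and $z_2$. In this case the part of $\sigma$ seen from $p$ is $z_1z_2$, and $\pi(p,q)$ leaves $p$ towards $v_i$ when $q\in\sigma_iz_i$.
\item[(c)] Cut $\partial P$ at the vertices, at the endpoints of $\sigma$, and at the points where prolonged edges of the shortest path trees from $\sigma_1$ and $\sigma_2$ reach $\partial P$. Each of the resulting $O(n)$ open segments is contained in $\sigma$ or has constant $v_1,v_2$. This subdivision, with its points $v_1,v_2$, can be computed in $O(n\log n)$ time.
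\end{itemize}
\end{lemma}

We call $v_1,v_2$ the \emph{pivots} of $p$ for $\sigma$. When they differ, the three possible positions of $q$ in (b) are distinguished by the signs of $[p,q,v_1]$ and $[p,q,v_2]$. By continuity, the same signs work for all $p$ in one of the open segments of (c).

\begin{lemma}[Funnels with two straight sides; see~\cite{GHLST,LP84}]
\label{lem:chain}
Suppose that $c$ sees $p$ and $q$, and that the three points are not collinear. Then $\pi(p,q)$ and $pq$ bound a closed convex subset $C$ of the triangle $cpq$, and the rest of the triangle is contained in $P$.
\end{lemma}

We also use the balanced decomposition of a triangulation of $P$~\cite{Chazelle82}. This is a binary tree of depth $O(\log n)$ in which each node $\mu$ has a subpolygon $Q_\mu$. The root has $P$ and the leaves have the triangles of the triangulation. At an internal node $\mu$, a diagonal $D_\mu$ splits $Q_\mu$ into the polygons of the two children. The polygons have total size $O(n\log n)$ and can be computed in that time. A shortest path between two points of $Q_\mu$ stays in $Q_\mu$.

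Let $\mu(p,q)$ be a deepest node whose polygon contains $p$ and $q$. If this node is internal, then its diagonal contains neither $p$ nor $q$, and it intersects $\pi(p,q)$.

For the last tool, we say that a set \emph{crosses} another set if it intersects it without containing it.

\begin{lemma}[Theorems 1.1 and 1.3 in~\cite{MP15}]
\label{lem:partition}
Fix $d\ge2$ and a constant $r>1$. Given $m$ points in $\R^d$, we can compute in $O(m)$ expected time numbers $r_1,\dots,r_d\in[r,r^{O(1)}]$ and a partition of all but $r^{O(1)}$ of the points into $r^{O(1)}$ groups $X_{ij}$, where $1\le i\le d$, with the following properties. The group $X_{ij}$ has at most $m/r_i$ points and comes with a semialgebraic cell containing it. For each $i$, a semialgebraic range crosses $O(r_i^{1-1/d})$ of the cells with first index $i$. The constant in the last bound depends on $d$ and on the complexity of the range, but not on $r$.
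\end{lemma}

\section{New algorithm}
We start with two properties of triangles that have a given corner. A triangle $abc\subseteq P$ is \emph{tight at $c$} if it is largest among the triangles in $P$ that have a corner at $c$ and two sides along the rays from $c$ through $a$ and $b$. Let $a^*$ and $b^*$ be the last points on these rays that are seen from $c$. The following lemma is a form of the contact conditions used in~\cite{DDM21,MS92}.

\begin{lemma}
\label{lem:tight}
If $abc$ is tight at $c$, then the side $ab$ contains an edge of $\pi(a^*,b^*)$.
\end{lemma}
\begin{proof}
Let $C$ be the convex set of Lemma~\ref{lem:chain} for $c,a^*,b^*$. The path $\pi(a^*,b^*)$ does not enter the open side of the line $ab$ that contains $c$, as otherwise it could be shortened along $ab$. Thus this line separates $c$ from $C$. Conversely, every line separating $c$ from $C$ cuts off a triangle contained in $P$. By tightness, the line $ab$ touches $C$.

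Suppose that it touches $C$ at a single point $x$. Then it can be rotated slightly about $x$ in both directions. If $x$ is $a$ or $b$, one of the rotations enlarges the triangle. Otherwise, choose affine coordinates in which the rays are the positive axes and $x=(1,1)$. The line meets the axes at $1+t$ and $1+1/t$ for some $t>0$. The area is proportional to $2+t+1/t$, which has no local maximum. Both cases contradict tightness. Hence the line touches $C$ along a segment, and this segment consists of edges of the path.
\end{proof}

\begin{lemma}
\label{lem:narrow}
If $c$ is a corner of a triangle in $P$ with area at least $t>0$, then some triangle in $P$ is tight at $c$ and has area exactly $t$.
\end{lemma}
\begin{proof}
The triangles in $P$ with a corner at $c$ and area at least $t$ form a compact set. Take one with the smallest angle at $c$. If some triangle in $P$ along the same two rays had area larger than $t$, we could narrow it slightly and obtain a smaller angle.
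\end{proof}

In Section~\ref{sec:pieces} we decompose the boundary, and in Section~\ref{sec:lists} we explain how to search among pairs of objects. After that we treat three types of triangles in turn.

\subsection{Special links and pieces of the boundary}
\label{sec:pieces}
A link is \emph{special} if it is an edge of the triangulation, or if for some internal node $\mu$ it belongs to the shortest path tree in $Q_\mu$ from an endpoint of $D_\mu$. All other links are \emph{ordinary}. There are $O(n\log n)$ special links, and they can be computed in $\tO(n)$ time. The observation behind the next lemma also underlies the shortest path data structure of Guibas and Hershberger~\cite{GH89}.

\begin{lemma}
\label{lem:ordinary}
Suppose that $\pi(p,q)$ contains an ordinary link $\lambda$. Then $\mu=\mu(p,q)$ is internal, and every point of $\pi(p,q)\cap D_\mu$ lies in the relative interior of $\lambda$. In particular, a shortest path contains at most one ordinary link.
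\end{lemma}
\begin{proof}
All links in the triangle of a leaf are special, so $\mu$ is internal. Let $z\in\pi(p,q)\cap D_\mu$ and suppose that $z$ is not interior to $\lambda$. By symmetry we may assume that $\lambda=uu'$ lies on $\pi(p,z)$, with $u$ before $u'$. By Lemma~\ref{lem:funnel}(a), $u'$ lies on $\pi(p,w)$ for an endpoint $w$ of $D_\mu$. This path starts with $\pi(p,u')$, so $\lambda$ lies on $\pi(u,w)$. Then $\lambda$ is special, a contradiction.
\end{proof}

For each internal node $\mu$ we apply Lemma~\ref{lem:funnel}(c) to $D_\mu$ inside $Q_\mu$. We cut $\partial P$ at the vertices and at all the $O(n\log n)$ points obtained in this way. The cut points and the open segments between them are the \emph{pieces}.

If $\mu$ is a leaf, let $S_\mu$ be the set of pieces contained in $Q_\mu$. If $\mu$ is internal, let $S_\mu$ be the set of pieces in $Q_\mu\setminus D_\mu$ from which some point of $D_\mu$ is seen. Each of them has two \emph{pivots at $\mu$}, namely its pivots for $D_\mu$. A piece that is not a vertex lies in $O(\log n)$ subpolygons, and therefore
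\begin{equation}
\label{eq:size}
\sum_\mu |S_\mu| ~=~ O(n\log^2 n).
\end{equation}

\begin{lemma}
\label{lem:visibility}
\begin{itemize}
\item[(a)] Let $\mu$ be internal and $s\in S_\mu$. The pivots of $s$ at $\mu$ can be numbered so that $p\in s$ sees $z\in D_\mu$ if and only if $[p,z,v_1]\ge0\ge[p,z,v_2]$.
\item[(b)] Let $p\ne q$ be points in pieces of $S_\mu$. If $\mu$ is a leaf, then $p$ sees $q$. If $\mu$ is internal, let $v_1,v_2$ and $v_1',v_2'$ be their respective pivots at $\mu$. Then $p$ sees $q$ whenever $pq$ meets $D_\mu$ and
\[
[p,q,v_1]\ge0\ge[p,q,v_2],\qquad [q,p,v'_1]\ge0\ge[q,p,v'_2].
\]
Conversely, any two distinct boundary points that see each other satisfy these assumptions for $\mu=\mu(p,q)$.
\end{itemize}
\end{lemma}
\begin{proof}
For distinct pivots, (a) follows from Lemma~\ref{lem:funnel}(b). Suppose that both pivots are $v$. Then a point $p\in s$ sees either nothing of $D_\mu$ or exactly its intersection with the line $pv$. We have to show that the second option holds throughout $s$. This is clear if $s$ is a point or $v$ is an endpoint of $D_\mu$.

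Otherwise, take a point $p\in s$ that sees some $z\in D_\mu$ through $v$. The paths from $p$ to the endpoints of $D_\mu$ can turn at $v$ only towards the exterior angle of $P$. Since they enclose $vz$, one of them goes straight. Thus $p$ lies on the prolongation of an edge of a shortest path tree. As $p$ is not a cut point, the whole piece $s$ lies on that prolongation and sees $z$.

For (b), consider $z\in pq\cap D_\mu$. Then $p$ sees $q$ if and only if both see $z$. The determinants $[p,q,v_i]$ and $[p,z,v_i]$ have the same sign, and likewise with $p$ and $q$ exchanged, so we can use (a).
\end{proof}

For pieces $s$ and $s'$, let $\Lambda(s,s')$ be the set of ordinary links on the shortest paths from an endpoint of $s$ to an endpoint of $s'$. It has at most four elements by Lemma~\ref{lem:ordinary}. We compute all these sets in $\tO(n^2)$ time by traversing, for each cut point, its tree of shortest paths to the other cut points.

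\begin{lemma}
\label{lem:Lambda}
If $p\in s$ and $q\in s'$, then any ordinary link on $\pi(p,q)$ belongs to $\Lambda(s,s')$.
\end{lemma}
\begin{proof}
Let $uu'$ be the link, with $u$ closer to $p$ along the path. By Lemma~\ref{lem:funnel}(a), there is an endpoint $p'$ of $s$ such that $\pi(q,p')$ contains $u$, and hence the link. For the same reason, there is an endpoint $q'$ of $s'$ such that $\pi(p',q')$ contains $u'$, and hence the link.
\end{proof}

\subsection{Interaction between two lists}
\label{sec:lists}
Let $X$ and $Y$ be lists of polynomially many objects, each described by $O(1)$ real numbers. A predicate on pairs $(x,y)\in X\times Y$ has \emph{type} $(d,d')$, where $d,d'\ge 2$, if it is a semialgebraic condition on at most $d$ parameters of $x$ and at most $d'$ parameters of $y$. Numbers that are fixed for the whole instance are not counted. Objects may also carry $O(1)$ bits, such as prescribed signs; we handle those by splitting the lists. For $\kappa\in\{1,2\}$ we define
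\[
\gamma_\kappa(d,d')~=~\frac{\kappa\, d'(d-1)+d(d'-1)}{dd'-1}.
\]
The next lemma is a variant of the multi-level range searching in~\cite[Appendix]{AAEKS}. We prove it because we need to combine predicates of different types without paying for the largest $d$ and the largest $d'$ together.

\begin{lemma}
\label{lem:search}
Let $\Pi$ be a Boolean combination of $O(1)$ predicates, and let $\gamma<\kappa+1$ be a constant larger than $\gamma_\kappa(d,d')$ for each of their types. We can report all $y\in Y$ that satisfy $\Pi(x,y)$ for some $x\in X$ in expected time
$\tO\bigl(|X|\,|Y|^{\gamma-\kappa}+|Y|^\gamma\bigr)$.
\end{lemma}
\begin{proof}
Using the disjunctive normal form, we may assume that $\Pi$ is a conjunction. We use induction on the number of predicates; without predicates the problem is trivial. Problems with an empty list are discarded. Set
\[
m=|X|,\qquad k=|Y|,\qquad U=m\,k^{\gamma-\kappa},\qquad V=m^{(\gamma-1)/\kappa}\,k.
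\]
Since $\gamma_\kappa(d,d')\ge\kappa$, all these exponents lie in $(0,1]$. We have $V\le U$ if $m\ge k^\kappa$, and $V\le k^\gamma$ otherwise. Thus it suffices to prove the bound $\tO(U+V)$.

Let the first predicate have type $(d,d')$. It maps $X$ to points of $\R^d$ and $Y$ to points of $\R^{d'}$. Several objects may have the same point. We split each list into $O(\log n)$ classes within which the multiplicities differ by a factor of at most two, and we treat each pair of classes separately. Objects with the same point stay together in the following recursion.

Suppose that $U\ge V$. We apply Lemma~\ref{lem:partition} to the points of $X$, so each group $X_{ij}$ has at most $2m/r_i$ objects. Each leftover point forms a group whose cell is that point. Through the first predicate, each $y$ defines a range in $\R^d$. For each group we solve two problems. The objects $y$ whose range contains the cell are handled by induction, without the first predicate. The objects whose range crosses the cell form a list $Y_{ij}$, and we recurse on $(X_{ij},Y_{ij})$. If $U<V$, we do the same with the roles of the lists exchanged. Apart from the recursive calls, a step takes $\tO(U+V)$ expected time.

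For the analysis, note that the pair $(\beta,\beta')=\bigl(d'(d-1),\,d(d'-1)\bigr)/(dd'-1)$ satisfies $\beta+\beta'/d=\beta/d'+\beta'=1$ and $\kappa\beta+\beta'=\gamma_\kappa(d,d')$. Moving it towards $(1,1)$, we obtain $\beta,\beta'\in(0,1)$ with
\[
\kappa\beta+\beta'=\gamma,\qquad \beta+\beta'/d>1,\qquad \beta/d'+\beta'>1.
\]
Let $\Phi=m^\beta k^{\beta'}$. By the first equation, $\Phi$ is a weighted geometric mean of $U$ and $V$, so $\min\{U,V\}\le\Phi\le\max\{U,V\}$.

Consider a step with $U\ge V$. For exponents $p,q\in(0,1]$ with $p+q\ge1$, H\"older's inequality gives
\[
\sum_j |X_{ij}|^p|Y_{ij}|^q
~\le~\Bigl(\frac{2m}{r_i}\Bigr)^{p+q-1}\Bigl(\sum_j|X_{ij}|\Bigr)^{1-q}\Bigl(\sum_j|Y_{ij}|\Bigr)^{q}
~=~O\bigl(r_i^{\,1-p-q/d}\bigr)\,m^pk^q .
\]
The exponent of $r_i$ is negative for both $\Phi$ and $U$. So, for a large enough constant $r$, the values of $\Phi$ in the recursive calls add up to at most $\Phi/4$, and those of $U$ to at most $U/4$. If the constant $t$ bounds the number of groups in any step, then the values of $V$ add up to at most $tV\le t\Phi$. Consequently, the values of
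\[
\Psi~=~\Phi+\frac{U+V}{4t}
\]
in the recursive calls add up to at most $\Psi/2$. The same holds when $U<V$, using $\beta/d'+\beta'>1$ and exchanging $U$ and $V$. Each step costs $\tO(\Psi)$, and thus the total expected time is $\tO(\Psi)=\tO(U+V)$.
\end{proof}

We turn reporting into maximization by the standard random choice of a threshold. Suppose that each object has a value and that we can report the objects with value larger than a given $\alpha$. We pick a reported object at random, compute its value directly, raise $\alpha$ to that value, and repeat until nothing is reported. In expectation each round halves the number of reported objects, so there are $O(\log n)$ expected rounds.

The next lemma produces predicates that read few parameters. It is a version of the sample point arguments of real algebraic geometry~\cite{BPR06}.

\begin{lemma}
\label{lem:few}
Let $Z(\omega_0)$ and $F_1(\omega_0,\omega_1),\dots,F_h(\omega_0,\omega_h)$ be fixed semialgebraic families of subsets of $\R^3$, where each $\omega_i$ is a tuple of parameters. There is a Boolean combination of semialgebraic predicates, each reading $\omega_0$ and at most three other tuples, that decides whether $Z\cap F_1\cap\dots\cap F_h$ is nonempty whenever $\dim Z\le2$.
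\end{lemma}
\begin{proof}
Assume first that the sets $F_i$ are closed, and let $F$ be their intersection. For a nonempty semialgebraic set $W$ define
\[
\partial_iW~=~W\cap F_i\cap\overline{W\setminus F_i}.
\]
This is a subset of $\overline A\setminus A$ for $A=W\setminus F_i$, so it has smaller dimension than $W$~\cite[Section~2.8]{BCR98}.

Suppose that $W$ meets $F$ but no connected component of $W$ is contained in $F$. Take a component that meets $F$. Since it is connected and $F$ is closed, it has a point in $F$ that is a limit of points of $W\setminus F$, and thus of points of $W\setminus F_i$ for a single $i$. Therefore $\partial_iW$ meets $F$. Starting from $Z$, this can happen at most twice, because the components of a zero-dimensional set are points.

It follows that $Z$ meets $F$ if and only if one of the sets $Z$, $\partial_iZ$, $\partial_j\partial_iZ$ has a component contained in $F$. A cylindrical decomposition~\cite{BPR06} partitions each of these sets into $O(1)$ connected, possibly empty, cells that depend semialgebraically on the tuples defining the set. Hence $Z$ meets $F$ if and only if some such cell is nonempty and is contained in each $F_l$. Testing one cell against one $F_l$ reads only $\omega_0,\omega_i,\omega_j,\omega_l$.

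In general, write each $F_i$ as a union of sets defined by equations and strict inequalities, and replace each inequality $f>0$ by $f\ge\delta$. The new sets are closed. The original intersection is nonempty if and only if the new one is nonempty for all sufficiently small $\delta>0$. So we take the formula for the closed sets and replace each predicate by its value for sufficiently small $\delta$.
\end{proof}

\subsection{Triangles with a side on a special chord}
A chord is \emph{special} if it contains a special link. Let $\alpha_0>0$ be the largest area of a triangle in $P$ that has a side on a special chord. Such a chord plays the role of the base of a terrain, and we use the same two cases as in~\cite{CDDM,DDM21}.

\begin{lemma}
\label{lem:case0}
We can compute $\alpha_0$, and a triangle attaining it, in $O(n^{7/3+\eps})$ expected time.
\end{lemma}
\begin{proof}
Fix one of the $O(n\log n)$ special chords $\sigma=gh$. Let $abc$ be a largest triangle with $ab\subseteq\sigma$, where $g,a,b,h$ appear in this order.

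If $c\in\partial P$, then the triangle is $cz_1z_2$, in the notation of Lemma~\ref{lem:funnel}(b). Over each point or open segment of Lemma~\ref{lem:funnel}(c), these triangles form a semialgebraic family. We find a largest member of its closure in constant time; it lies in $P$ because $P$ is closed.

Suppose now that $c$ is interior to $P$. The triangle is tight at $b$. By Lemma~\ref{lem:tight}, the side $ac$ contains an edge of the shortest path from $g$ to a point strictly beyond $c$ on the ray from $b$ through $c$. That point is not on $ac$, so the edge belongs to the shortest path tree from $g$. Similarly, $bc$ contains an edge of the tree from $h$.

Let $X$ and $Y$ be the lists of the $O(n)$ chords containing the edges of these two trees, keeping only those that meet $\sigma$. A pair of chords gives a triangle in $P$ if they intersect and their lines bound a triangle with the line of $\sigma$. Two nonparallel segments intersect exactly when the endpoints of each lie weakly on opposite sides of the line of the other. The area depends only on the lines. Thus the pairs giving area larger than $\alpha$ are described by predicates of type $(2,2)$. Since $\gamma_1(2,2)=4/3$, Lemma~\ref{lem:search} with random thresholds finds the best pair in $O(n^{4/3+\eps})$ expected time.
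\end{proof}

From now on we are interested in triangles with area larger than $\alpha_0$. Any link on a side of such a triangle is ordinary.

\subsection{Triangles with a corner on the boundary}
For a piece $s_0$, let $\val(s_0)$ be the supremum of the areas of the triangles in $P$ with a corner $c\in s_0$. Our aim is to report the pieces with $\val(s_0)>\alpha$ for a given $\alpha\ge\alpha_0$. One list will contain the pieces $s_0$. The other will contain \emph{records}, which describe the locations of $a^*$ and $b^*$ and the line of the side opposite to $c$. We call this line the \emph{base}.

\paragraph{Records.}
For each piece $s$, we apply Lemma~\ref{lem:funnel}(c) to its closure $\overline s$ and cut the pieces at the $O(n)$ new points. This gives $\tO(n)$ \emph{subpieces} $s'$, which are again points or open segments. A subpiece inherits from its piece the membership in the sets $S_\nu$, the pivots at each $\nu$, and the set $\Lambda(s,s')$. For $a^*\in s$ and $b^*\in s'$ we consider the following $O(1)$ \emph{rules} for choosing the base.
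\begin{itemize}
\item[(A)] The base is the line $a^*b^*$. This rule is available if $s'\subseteq\overline s$ or if $s'$ has two distinct pivots for $\overline s$. In the latter case it comes with the two sign conditions that express $a^*\in z_1z_2$ in Lemma~\ref{lem:funnel}(b), with $p=b^*$.
\item[(B)] The base is the line $b^*v_i$, where $v_i$ is a pivot of $s'$ for $\overline s$. If the two pivots differ, this rule comes with the condition on the sign of $[b^*,a^*,v_i]$ that expresses $a^*\in\sigma_iz_i$.
\item[(C)] The base is the line of a link $\lambda\in\Lambda(s,s')$.
\end{itemize}
By Lemma~\ref{lem:funnel}(b), rules (A) and (B) with their conditions describe exactly the line of the first edge of $\pi(b^*,a^*)$.

A record for a pair of nodes $(\mu,\nu)$ consists of a piece $s\in S_\mu$, one of its subpieces $s'$ lying in a piece of $S_\nu$, a rule, and a choice of the $O(1)$ signs that are called ``prescribed'' below. Let $X_{\mu\nu}$ be the list of these records and let $Y_{\mu\nu}=S_\mu\cap S_\nu$. Each new cut point lies in $O(\log n)$ subpolygons, so for a fixed $s$ there are $\tO(n)$ pairs $(s',\nu)$. Using~\eqref{eq:size} and $|Y_{\mu\nu}|^2\le|S_\mu||S_\nu|$, we get
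\begin{equation}
\label{eq:records}
\sum_{\mu,\nu}\bigl(|X_{\mu\nu}|+|Y_{\mu\nu}|^2\bigr)~=~\tO(n^2).
\end{equation}
All the lists can be built within the same bound.

\paragraph{The system of a pair.}
Fix a record in $X_{\mu\nu}$, a piece $s_0\in Y_{\mu\nu}$, and a line containing $s_0$. We use three variables $\xi\in\R^3$: the position of a point $c$ on that line and the directions of two rays from $c$.

The \emph{carrier} of an open segment is its line, and the carrier of a point is the point itself. In both cases it has two parameters. If the first ray meets the carrier of $s$ in a single point other than $c$, we call this point $a^*$. We define $b^*$ in the same way from the second ray and $s'$. Let $T(\xi)=abc$ be the triangle bounded by the two rays and the base, when the base is defined and this triangle is nondegenerate.

The partial function $T$ depends on the line of $s_0$ and on at most four parameters of the record. These are the two carriers in rule (A), the carrier of $s'$ and $v_i$ in rule (B), and the line of $\lambda$ in rule (C). We refer to the line of $s_0$ and these parameters as the \emph{core}.

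We impose the following conditions on $\xi$. Each individual condition depends on the core and on at most two further parameters, given in brackets, which belong either to the record or to $s_0$.
\begin{enumerate}
\item We have $c\in s_0$. [The positions of the ends of $s_0$ on its line.]
\item The point $a^*$ is defined, $a$ lies on $ca^*$, and $ca^*$ meets $D_\mu$ if $\mu$ is internal. [The carrier of $s$.]
\item If $s$ is an open segment, each of its endpoints lies strictly on a prescribed side of the line of the first ray. The two prescribed sides are opposite. [One endpoint per condition.]
\item If $\mu$ is internal, each of the four sign conditions of Lemma~\ref{lem:visibility}(b) holds for $c$ and $a^*$. These conditions involve $a^*$ only through the direction of the ray. [One pivot per condition.]
\item The analogues of items 2--4 hold for $b$, $b^*$, $s'$ and $\nu$.
\item In rule (A), each sign condition of the rule holds. [One pivot per condition.] In rule (B), its sign condition holds. [The carrier of $s$.] In rule (C), each endpoint of the chord of $\lambda$ lies weakly on a prescribed side of the line of each ray, and the sides prescribed for the two endpoints are opposite. [One endpoint per condition.]
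\end{enumerate}
A \emph{solution} of the pair is a triangle $T(\xi)$ such that $\xi$ satisfies all these conditions.

\begin{lemma}
\label{lem:solutions}
Every solution is contained in $P$ and has a corner in $s_0$. Every triangle that is tight at a corner $c\in s_0$ and has area larger than $\alpha_0$ is a solution for $s_0$ and some record.
\end{lemma}
\begin{proof}
In a solution, items 1--5 imply that $c\in s_0$, $a^*\in s$ and $b^*\in s'$. By Lemma~\ref{lem:visibility}(b) they also imply that $c$ sees $a^*$ and $b^*$. In rules (A) and (B), the base contains the first edge of $\pi(b^*,a^*)$. It therefore separates $c$ from the convex set of Lemma~\ref{lem:chain}, and the triangle is in $P$. In rule (C), the chord of $\lambda$ meets the lines of both rays, necessarily at $a$ and $b$. Thus all three sides are in $P$.

Conversely, let $abc$ be tight at $c$, and let $a^*,b^*\in\partial P$ be the last points seen from $c$ on its two rays. By Lemma~\ref{lem:tight}, $ab$ contains an edge of $\pi(a^*,b^*)$. After exchanging the names of $a$ and $b$ if needed, this edge is incident to $b^*$ or it is a link. Take $\mu=\mu(c,a^*)$ and $\nu=\mu(c,b^*)$, the piece $s$ containing $a^*$, and the subpiece $s'$ containing $b^*$.

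If the edge is incident to $b^*$, rule (A) or (B) applies. Otherwise it is an ordinary link, and rule (C) applies by Lemma~\ref{lem:Lambda}. If $a^*$ lies in an open piece, then the ray is not parallel to that piece, since $c$ sees nothing beyond $a^*$. The same holds for $b^*$. So both points agree with those of the system, and all conditions hold for a suitable choice of the prescribed signs.
\end{proof}

By Lemma~\ref{lem:narrow} it suffices to look for solutions of one given area. This removes one dimension from the search, and it is what allows us to use Lemma~\ref{lem:few}.

\begin{lemma}
\label{lem:case1}
Given $\alpha_0$, we can find in $O(n^{80/31+\eps})$ expected time a largest triangle in $P$ with a corner on $\partial P$, or determine that its area is at most $\alpha_0$.
\end{lemma}
\begin{proof}
For $\alpha\ge\alpha_0$, say that a pair is \emph{improving} if it has a solution of area exactly $\alpha+\delta$ for all sufficiently small $\delta>0$. We claim that $\val(s_0)>\alpha$ if and only if $s_0$ belongs to an improving pair. One direction follows from the first part of Lemma~\ref{lem:solutions}. For the other, Lemmas~\ref{lem:narrow} and~\ref{lem:solutions} show that every $t$ with $\alpha<t<\val(s_0)$ is the area of a solution for $s_0$. There are finitely many records, and the areas obtained with each of them form a finite union of intervals. Hence some record gives an improving pair.

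For a fixed pair, let $Z_t=\{\xi\mid\area(T(\xi))=t\}$. A semialgebraic function on a subset of $\R^3$ has only finitely many three-dimensional level sets, so $\dim Z_{\alpha+\delta}\le2$ for all sufficiently small $\delta>0$. We apply Lemma~\ref{lem:few} to $Z_t$ and the conditions above, with $\omega_0$ consisting of the core, $t$, $D_\mu$ and $D_\nu$. Then we replace each predicate by its value at $t=\alpha+\delta$ for sufficiently small $\delta$. The resulting formula decides whether the pair is improving.

The number $\alpha$ and the two diagonals are fixed for the instance $(X_{\mu\nu},Y_{\mu\nu})$. Apart from them, each predicate reads the core and the parameters of at most three conditions. If $j$ of these conditions take their parameters from the record, the type is $(4+2j,\,2+2(3-j))$. The four possible types give
\[
\gamma_2(4,8)=\frac{76}{31},\qquad
\gamma_2(6,6)=\frac{18}{7},\qquad
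\gamma_2(8,4)=\frac{80}{31},\qquad
\gamma_2(10,2)=\frac{46}{19}.
\]
We can thus use Lemma~\ref{lem:search} with $\kappa=2$ and any $\gamma$ between $80/31$ and $3$. By~\eqref{eq:records}, reporting all pieces with $\val(s_0)>\alpha$ takes expected time
\[
\sum_{\mu,\nu}\tO\Bigl(\bigl(|X_{\mu\nu}|+|Y_{\mu\nu}|^2\bigr)\,|Y_{\mu\nu}|^{\gamma-2}\Bigr)~=~\tO(n^\gamma).
\]

For a reported piece $s_0$, the first paragraph shows that $\val(s_0)$ is the supremum of the areas of its solutions. We compute it in $\tO(n^2)$ time by maximizing, for each record, over the closure of the set of solutions. This also gives a triangle of that area in $P$, with a corner on $\partial P$. Starting from $\alpha=\alpha_0$ and using random thresholds, we finish after $O(\log n)$ expected rounds.
\end{proof}

\subsection{Triangles with no corner on the boundary}
When all corners are interior, Lemma~\ref{lem:tight} places a link on each side of an optimal triangle. We recover the lines of these links from the pivots.

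\begin{lemma}
\label{lem:pivots}
Let $gh$ be a chord that contains an ordinary link $uu'$, where $g,u,u',h$ are distinct and appear in this order, and let $\mu=\mu(g,h)$. Then $gh$ meets $D_\mu$ in a single point, which is interior to $uu'$. Moreover, $g$ has a pivot at $\mu$ on $gu$, and $h$ has a pivot at $\mu$ on $u'h$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ordinary}, the node is internal and $gh\cap D_\mu$ is interior to the link. This intersection cannot be a segment, because its endpoints would be vertices. Call the point $z$. The vertex $u$ lies on $gz$, so by Lemma~\ref{lem:funnel}(a) the shortest path from $g$ to some endpoint of $D_\mu$ starts with $gu$. The first vertex after $g$ on this path is the required pivot. The argument for $h$ is the same.
\end{proof}

\begin{lemma}
\label{lem:case2}
In $O(n^{28/11+\eps})$ expected time we can compute a triangle in $P$ that is optimal whenever some optimal triangle has area larger than $\alpha_0$ and no corner on $\partial P$.
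\end{lemma}
\begin{proof}
A \emph{root} is a pair $(s_0,v_0)$, where $s_0$ is a piece and $v_0$ is one of its pivots at some node. By~\eqref{eq:size} there are $\tO(n)$ roots. We solve one instance for each root and each internal node $\mu$.

Consider a piece $s\in S_\mu$, one of its pivots $v$ at $\mu$, and the chord $K$ of a link in $\Lambda(s_0,s)$. Call a line through $v$ \emph{admissible} if it meets $D_\mu$ in a single point $z$ and contains a point $p\in s$ such that $p$ sees $z$ and $pz$ meets $K$. By Lemma~\ref{lem:visibility}(a), the admissible directions form $O(1)$ intervals that can be computed in constant time. For each such interval $J$ we create an object $(v,K,J)$. Let $Y$ be the list of these $O(|S_\mu|)$ objects, and let $X$ be the sublist of those for which the line of $K$ contains $v_0$.

A pair of objects $(v,K,J)\in X$ and $(v',K',J')\in Y$ is \emph{valid} if $v\ne v'$, the direction of $vv'$ lies in $J\cap J'$, the chords $K$ and $K'$ intersect, and their lines bound a triangle with the line $vv'$. Two sides of this triangle lie on $K$ and $K'$. The third lies in the union of the two segments $pz$ and $p'z$ given by admissibility. Hence the triangle is contained in $P$.

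Since $v_0$ is fixed, the line of $K$ has one parameter for the objects of $X$. Comparing the area with a threshold is therefore a predicate of type $(3,4)$. Comparing the direction of $vv'$ with one end of $J$ or $J'$, and comparing an endpoint of one chord with the line of the other, also fit in this type. As $\gamma_1(3,4)=17/11$, Lemma~\ref{lem:search} with random thresholds finds the best valid pair in $\tO(|S_\mu|^{17/11+\eps})$ expected time. Summing over nodes and roots gives the time bound. We return the best triangle found, or any triangle of the triangulation if there is none.

It remains to show that an optimal triangle $abc$ as in the statement comes from a valid pair. It is tight at all its corners, and these are interior to $P$. So Lemma~\ref{lem:tight} gives an ordinary link in the relative interior of each side. Let $gh$ be the chord containing $ab$, with $g$ beyond $a$, and let $c^*$ be the endpoint beyond $c$ of the chord containing $ac$. Let $s_0,s,s'$ be the pieces containing $c^*,g,h$, respectively. By Lemma~\ref{lem:pivots}, some pivot $v_0$ of $s_0$ lies on the line $ac$. We take the root $(s_0,v_0)$ and the node $\mu=\mu(g,h)$.

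By Lemma~\ref{lem:tight} at the corner $a$, the side $bc$ contains a link of $\pi(c^*,h)$. This link belongs to $\Lambda(s_0,s')$ by Lemma~\ref{lem:Lambda}.

Next, let $u$ be an endpoint of the link on $ac$, and let $C$ be the convex set of Lemma~\ref{lem:chain} in the triangle $ac^*g$. Near $u$, the triangle $abc$ covers one side of the line $ac$, and $ac^*g$ covers the other. There are points outside $P$ arbitrarily close to the vertex $u$. They lie in $ac^*g$, and hence in $C$, so $u\in C$. Since $u$ is interior to the side $ac^*$, it lies on the boundary of $C$ but not on $c^*g$. Thus $u\in\pi(c^*,g)$. This holds for both endpoints of the link, so the link lies on $\pi(c^*,g)$ and belongs to $\Lambda(s_0,s)$.

Finally, Lemma~\ref{lem:pivots} gives distinct pivots $v$ of $s$ and $v'$ of $s'$ on $gh$, and it shows that $gh$ meets $D_\mu$ in a single point between $a$ and $b$. So the line $gh$ is admissible for $s$, $v$ and the chord of $ac$, with $p=g$. It is also admissible for $s'$, $v'$ and the chord of $bc$, with $p=h$. The corresponding objects form a valid pair that defines $abc$.
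\end{proof}

\subsection{Putting the cases together}
\begin{theorem}
\label{thm:main}
For every fixed $\eps>0$, a triangle of largest area inside a simple polygon with $n$ vertices can be computed in $O(n^{80/31+\eps})$ expected time.
\end{theorem}
\begin{proof}
We build the structures of Section~\ref{sec:pieces} in $\tO(n^2)$ time, run the algorithms of Lemmas~\ref{lem:case0}, \ref{lem:case1} and~\ref{lem:case2}, and return the largest triangle found. All these triangles lie in $P$. If the optimal area is $\alpha_0$, the first algorithm finds an optimal triangle. Otherwise the second or the third does, depending on whether an optimal triangle has a corner on $\partial P$. The time bound follows from $7/3<28/11<80/31$.
\end{proof}

Randomization and polynomial partitions are used only to search the lists. Examining all pairs instead gives a deterministic algorithm that takes $\tO(n^3)$ time.

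\section{Hardness beyond terrains}
In the 3SUM problem~\cite{GO95} we are given three sets $A_1,A_2,A_3$ of $n\ge2$ integers in $[-W,W]$, and we ask whether $z_1+z_2+z_3=0$ for some $z_i\in A_i$. We encode each set in the slopes of a nearly straight chain. The chains are curved so that, up to third-order terms, the area of a triangle along three of their edges depends only on the sum of the three slopes.

We work in the plane $x_1+x_2+x_3=1$, take indices modulo $3$, and scale areas so that the triangle $\Delta=\{x_1,x_2,x_3\ge0\}$ has area $1$. Consider the halfplanes
\[
H_i(t,h)~=~\{x\mid x_i+t\,(x_{i+1}-x_{i-1})\ge h\}.
\]

\begin{lemma}
\label{lem:area}
Let $\tau>0$ be sufficiently small. If $|t_i|\le\tau$ and $0\le h_i\le\tau^2$ for all $i$, then $\bigcap_iH_i(t_i,h_i)$ is a triangle of area
\[
1-(t_1+t_2+t_3)^2-2\sum_i(h_i-t_i^2)+O(\tau^3).
\]
\end{lemma}
\begin{proof}
Let $N$ be the matrix with $(Nx)_i=x_i+t_i(x_{i+1}-x_{i-1})$, and set
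\[
e=t_1t_2+t_2t_3+t_3t_1,\qquad
w_i=1+t_{i+1}-t_{i-1}+3t_{i+1}t_{i-1},\qquad
R=1+e-\sum_iw_ih_i.
\]
Direct expansion gives $\det N=1+e$ and $w^{\mathsf T}N=(1+e)\mathbf 1^{\mathsf T}$. Hence the three functions $w_i\bigl((Nx)_i-h_i\bigr)/R$ add up to $1$ on our plane, and they are the barycentric coordinates of the triangle. Moreover,
$\det(N-h\mathbf 1^{\mathsf T})=(1-\mathbf 1^{\mathsf T}N^{-1}h)\det N=R$.
So the change to these coordinates has determinant $w_1w_2w_3/R^2$, and the area is $R^2/(w_1w_2w_3)$. The claim follows from
\[
R^2=1+2e-2\sum_ih_i+O(\tau^3),\qquad
w_1w_2w_3=1+4e-\sum_it_i^2+O(\tau^3).\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:hard}
3SUM reduces in $O(n\log n)$ time to finding a largest-area triangle in a polygon with $3n$ vertices that is both $x$-monotone and star-shaped. The coordinates are rational numbers with $O(\log W)$ bits.
\end{theorem}
\begin{proof}
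Let $\eta=1/(MW^3)$ for a large integer constant $M$, and let $\tau=\eta W$. Then $\tau^3=\eta^2/M$, so we may assume that the error term of Lemma~\ref{lem:area} is at most $\eta^2/8$ in absolute value. Define
\[
P~=~\bigcap_{i=1}^3\ \bigcup_{z\in A_i}H_i(\eta z,\eta^2z^2).
\]
Let $K_i$ be the complement of the $i$th union, which is an open convex set. In the coordinates $(x,y)=(x_{i+1}-x_{i-1},\,x_i)$, its $n$ bounding lines $y=t^2-tx$ are tangent to the parabola $y=-x^2/4$. Thus the boundary of $K_i$ is a chain of $n$ edges with slopes in $[-\tau,\tau]$, whose breakpoints lie within $O(\tau)$ of the midpoint of a side of $\Delta$.

The three chains bound $P$, which has $3n$ vertices and can be constructed by sorting the sets. It is a union of triangles close to $\Delta$, so it is star-shaped from the centroid of $\Delta$. In the coordinates for $i=1$, the corners of $\Delta$ are $(\pm1,0)$ and $(0,1)$. In these coordinates $P$ is $x$-monotone and its lower boundary is nearly horizontal.

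If the 3SUM instance has a solution, then the three corresponding halfplanes define a triangle in $P$. Its area is at least $1-\eta^2/8$ by Lemma~\ref{lem:area}.

Suppose that there is no solution, and let $T\subseteq P$ be any triangle. Since $T$ is disjoint from $K_i$, some supporting line of $K_i$ separates them. Such a line is a convex combination of two consecutive bounding lines. Therefore $T\subseteq H_i(\eta z_i,h_i)$, where $z_i$ is a real number between two consecutive elements $z_i^-<z_i^+$ of $A_i$ and
\[
h_i-\eta^2z_i^2~=~\eta^2(z_i-z_i^-)(z_i^+-z_i)~\ge~\tfrac12\eta^2\dist(z_i,A_i).
\]
Let $\zeta=|z_1+z_2+z_3|$. Rounding each $z_i$ to the nearest element of $A_i$ gives a nonzero integer sum, so $\sum_i\dist(z_i,A_i)\ge1-\zeta$. By Lemma~\ref{lem:area},
\[
\area(T)~\le~1-\eta^2(\zeta^2+1-\zeta)+\frac{\eta^2}8~\le~1-\frac{5\eta^2}{8}.
\]
Comparing the optimal area with $1-\eta^2/2$ thus decides the instance.
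\end{proof}

\section{Conclusions}
A largest-area triangle in a simple polygon can be found in $O(n^{2.581})$ expected time, and the problem is as hard as 3SUM even for monotone, star-shaped polygons. The main remaining question is whether near-quadratic time is possible; our bottleneck is the case of a corner on the boundary. We also leave open whether a subcubic bound holds for polygons with holes, where a triangle whose sides lie in the polygon need not be contained in it.

\end{document}
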